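# The fastest transfer of a soliton by a nonlinear trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional Schrödinger equation with a moving Gaussian profile of self-attractive nonlinearity, and find the shortest time $T$ in which a trapped mode can be carried intact over a large distance $\Xi$. For a mode with chemical potential $-\kappa^2/2$, the result is $T^2\simeq3\kappa^{-3}\,\Xi\ln\Xi$, for any width of the trap. We prove that no continuous law of motion does asymptotically better, and that an explicit law attains the limit. We also prove that the parabolic survival border $T\sim\sqrt\Xi$, proposed earlier for the sinusoidal law of motion, fails at large distances: along every parabola, the delivered norm tends to zero.

## I. INTRODUCTION

Spatial modulation of the nonlinearity can pin solitons in optical media and Bose–Einstein condensates [1]. A moving nonlinear spot may therefore serve as tweezers [2]. Li, Kevrekidis, Malomed and Frantzeskakis [3] simulated the transfer of a mode by a Gaussian spot following a sinusoidal law of motion. They found a roughly parabolic border between survival and destruction, fitted it by $T=\sqrt{7\pi\Xi}$, and explained its shape by assuming a critical acceleration.

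More is known about linear traps. A square-root law also appears in the study of the fastest transport of atoms by Lam *et al.* [4]. An accelerated well of finite depth, however, leaks by tunneling. For a linear $\delta$-well with binding energy $\kappa^2/2$ and small constant acceleration $W$, Granot and Malomed [5] obtained a lifetime $\sim\exp(2\kappa^3/3W)$. Morita, Teranishi and Miyashita [6] compared several protocols and developed an approximate formula combining switching losses with the instantaneous tunneling rate. These rates suggest a logarithmic correction to the square-root law. They do not cover arbitrary, rapidly modulated motions, or a trap whose depth is set by the wave it carries. Nonlinear adiabatic theorems [7] concern slowly varying potentials that support true bound states, which are absent in an accelerated frame.

The objective of this work is to solve the long-distance transfer problem in the full nonlinear model of Ref. [3], with optimization over all laws of motion. The tunneling exponent is that of Ref. [5]. What is new is the proof that it limits every intact transfer, and that the nonlinear mode can reach this limit. The model and results are stated in Section II. The lower bound is derived in Section III, and a transfer attaining it is constructed in Section IV. Section V deals with parabolic borders, and Section VI gives the conclusions.

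## II. THE MODEL AND ITS BASIC SOLUTIONS

### A. The formulation

The wave function obeys
$$i\psi_t=-\tfrac12\psi_{xx}-g(x-\xi(t))|\psi|^2\psi,\qquad g(x)=(4\pi\epsilon)^{-1/2}e^{-x^2/4\epsilon},\tag{1}$$
where $\xi(t)$ is continuous. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and set $p=-i\partial_x$, $F(u)=g|u|^2u$, and $\rho=\operatorname{sech}x$. By the standard theory [8], Eq. (1) is globally well posed in $L^2$, conserves the norm $N=\|\psi\|^2$, preserves the Schwartz class, and satisfies
$$\int_t^{t+1}\left(\|\psi\|_\infty^4+\|\psi\|_6^6\right)dt'\le C(N)\tag{2}$$
independently of $\xi$.

The initial state is a trapped mode $Q$, i.e., a positive even $H^1$ solution of
$$-\tfrac12Q''+\omega Q-gQ^3=0,\qquad \omega=\kappa^2/2,\tag{3}$$
which decreases at $x>0$. Such a mode exists for every $\kappa>0$: it is a multiple of a symmetrically rearranged maximizer of $\int g|f|^4$ at fixed $\|f'\|^2+\kappa^2\|f\|^2$. Both $\epsilon$ and $\kappa$ are arbitrary but fixed, and constants $c,C>0$ may depend on them.

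A motion with $\xi(0)=0$ and $\xi(T)=\Xi$ is called a *$\delta$-transfer* if, for all $0\le t\le T$,
$$\left\|\psi(t)-e^{i\theta(t)+iv(t)x}Q(x-\xi(t))\right\|\le\delta\tag{4}$$
with some real $\theta(t)$ and $v(t)$, where $v(0)=v(T)=0$. No bound is imposed on the velocity or acceleration of the trap. We prove three statements.

**(A)** *For every $\gamma<3/\kappa^3$ there is $\delta>0$ such that, for all sufficiently large $\Xi$, every $\delta$-transfer has $T^2\ge\gamma\,\Xi\ln\Xi$.*

**(B)** *For every $\gamma>3/\kappa^3$ and all sufficiently large $\Xi$, there is a rest-to-rest motion with $T^2\le\gamma\,\Xi\ln\Xi$ for which the difference in Eq. (4), with $v=\dot\xi$, is $O(1/\ln\Xi)$ in both $L^2$ and $L^\infty$, uniformly on $[0,T]$.*

**(C)** *Let $\xi=\Xi\,s(t/T)$, with a fixed $s\in C^2[0,1]$ such that $s(0)=0$, $s(1)=1$, and $s''\ne0$ almost everywhere. If $\Xi\to\infty$ with $1\le T\le C\sqrt\Xi$, then $\|x\psi(T)\|=o(\Xi)$. In particular, the norm delivered to $x>\Xi/2$ tends to zero.*

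Thus, in the limit $\Xi\to\infty$ followed by $\delta\to0$, the shortest transfer time is
$$T_{\min}\simeq\sqrt{\frac{3\,\Xi\ln\Xi}{\kappa^3}}.\tag{5}$$
The $L^\infty$ bound in (B) implies the 90% amplitude criterion of Ref. [3]. Statement (C) does not assume Eq. (4), and includes the law used in that work, $s(\sigma)=(1-\cos\pi\sigma)/2$.

### B. Stability of the trapped modes

We need the Vakhitov–Kolokolov (VK) condition, which was checked numerically in Ref. [3]. The proof below adapts the sign-change method of Refs. [9] to the Gaussian profile. Let $L_-=p^2/2+\omega-gQ^2$ and $L_+=L_--2gQ^2$. Then $L_-\ge0$, with kernel spanned by $Q$, and
$$L_+Q=-2gQ^3,\qquad L_+Q'=g'Q^3,\qquad L_+(xQ'+Q/2)=(xg)'Q^3-\kappa^2Q.\tag{6}$$
The first relation shows that $L_+$ has a negative eigenvalue. Its second eigenfunction, if there is one, is odd and positive at $x>0$. Pairing it with the second relation shows that its eigenvalue is positive. Hence $L_+$ is invertible and has exactly one negative eigenvalue.

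Define $z$ by $L_+(Qz)=-Q$. We first show that $z'\le0$ at $x>0$. Set $\zeta=-Q'/Q$, $y=Q^2z'$, $Y=Q^2\zeta'$, and $P=1/(4gQ^4)$. Then
$$Py'+z=\frac1{2gQ^2},\qquad PY'+\zeta=-\frac{x}{4\epsilon}.\tag{7}$$
Both $y$ and $Y$ vanish at infinity. It follows that $Y>0$ at $x\ge0$, and that $y<0$ at large $x$. Also $y(0)=0$. Suppose that $y>0$ between two zeros $0\le a<b$. Differentiation of Eq. (7) gives, on $(a,b)$,
$$[P(y'Y-yY')]'=Y\left(\frac1{2gQ^2}\right)'+\frac{y}{4\epsilon}>0.$$
This is impossible, as the bracket is nonnegative at $a$ and nonpositive at $b$.

Next, pairing Eq. (6) with $Qz$ yields
$$\int gQ^4z=\frac N2,\qquad \kappa^2\int Q^2z=\int(xg)'Q^4z.\tag{8}$$
In particular $z(0)>0$. The factor $(xg)'=(1-x^2/2\epsilon)g$ has zero integral and changes sign at $|x|=x_1=\sqrt{2\epsilon}$. If $z(x_1)\ge0$, subtracting from $Q^4z$ its value at $x_1$ shows that the last integral is positive. Otherwise $z$ vanishes at some $x_0\in(0,x_1)$, and that integral is at least $(1-x_0^2/2\epsilon)N/2>0$. This proves the VK condition, $\langle Q,L_+^{-1}Q\rangle<0$.

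These spectral properties imply [10] that both $L_\pm$ are coercive in $H^1$ on the orthogonal complement of $Q$. Hence, for a large constant $K$,
$$\langle r,(p^2/2+\omega)r\rangle-\mathcal K(r)\ge c\|r\|_{H^1}^2,\qquad
\mathcal K(r)\equiv\int gQ^2\left[3(\operatorname{Re}r)^2+(\operatorname{Im}r)^2\right]-K|\langle Q,r\rangle|^2.\tag{9}$$
The linearized equation, $ir_t=L_+\operatorname{Re}r+iL_-\operatorname{Im}r$, conserves its quadratic energy and $\langle Q,\operatorname{Re}r\rangle$. By Eq. (9), only the component along $iQ$ can grow, and its derivative is bounded. Therefore
$$\|r(t)\|_{H^1}\le C(1+|t|)\|r(0)\|_{H^1}.\tag{10}$$

### C. Airy waves

The substitution
$$\psi(x,t)=\exp\left[i\dot\xi(x-\xi)+\frac i2\int_0^t\dot\xi^2dt'\right]u(x-\xi,t)\tag{11}$$
transforms Eq. (1) into
$$iu_t=(p^2/2+\ddot\xi x)u-F(u).\tag{12}$$
For constant acceleration $0<W\le1$, the linear part is the Stark operator $H=p^2/2+Wx$ [11]. Its energy-normalized eigenfunctions and their Fourier transforms are
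$$\varphi_E(x)=\frac{\alpha}{\sqrt W}\operatorname{Ai}\big(\alpha(x-E/W)\big),\qquad
\hat\varphi_E(p)=\frac{e^{i(p^3/6-Ep)/W}}{\sqrt{2\pi W}},\qquad\alpha=(2W)^{1/3}.\tag{13}$$

We use the standard bounds and differentiable asymptotic expansions of the Airy functions [12]. They give $|\varphi_E(x)|\le C|E-Wx|^{-1/4}$. For $E=-k^2/2-d$, with $k>0$ and $d\ge0$, they also give
$$|\varphi_E(x)|\le CW^{-1/6}\exp\left(-\frac{k^3}{3W}-kx-\frac{kd}{W}\right).\tag{14}$$
Here the convex exponent in $|\operatorname{Ai}(z)|\le C\exp[-\frac23\max(z,0)^{3/2}]$ was replaced by a tangent line.

The outgoing Green's function is $G_E(x,y)=(2\pi/\alpha)\operatorname{Ai}(z_>)[\operatorname{Bi}+i\operatorname{Ai}](z_<)$, where $z_>$ and $z_<$ are the larger and smaller of the Airy arguments at $x$ and $y$. The decaying exponential dominates the growing one, so that, uniformly in $E$ and $W$,
$$|\partial_yG_E(x,y)|+W|G_E(x,y)|\le C(1+|x-y|)^{1/4}.\tag{15}$$

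## III. THE SPEED LIMIT FOR AN ARBITRARY LAW OF MOTION

Statement (A) follows from a bound on the mean acceleration. *For each $\Lambda>2\kappa^3/3$, if $\delta$ is small enough and $S$ is large enough, any solution of norm $N$ which obeys Eq. (4) on $[0,S]$, with $\xi(0)=v(0)=0$, has*
$$\xi(S)\le\frac{\Lambda S^2}{2\ln S}.\tag{16}$$
We will show that a faster trajectory is touched by many parabolas, and that each contact changes the wave in a different range of momenta. The total change would exceed the available norm.

### A. Motion over bounded times

Choose any instant as the time origin. By a translation, a Galilean boost and a phase rotation, make $\xi$, $v$ and $\theta$ vanish there. Put $r=\psi-e^{i\omega t}Q$ and $g_\xi=g(x-\xi)$. Then
$$ir_t=(p^2/2-g_\xi|\psi|^2)r-(g_\xi|\psi|^2-gQ^2)e^{i\omega t}Q,$$
and therefore
$$\left|\frac d{dt}\|r\|\right|\le C(1+\|\psi\|_\infty)\|r\|+C\min(1,|\xi|).$$
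Taking moduli in Eq. (4) gives $c\min(1,|\xi|)\le\|Q(x-\xi)-Q\|\le\|r\|+\delta$. Gronwall's inequality and Eq. (2) now yield
$$\|\psi(t)-e^{i\omega t}Q\|\le C\delta e^{C|t|}.\tag{17}$$
Comparing this with Eq. (4) and returning to the original frame, we find, for bounded $|t-t_0|$ and $\delta\to0$,
$$v(t)=v(t_0)+o(1),\qquad \xi(t)=\xi(t_0)+v(t_0)(t-t_0)+o(1),\tag{18}$$
uniformly in $t_0$ and in the law of motion.

### B. Touching parabolas

Suppose that Eq. (16) fails along a sequence with $\delta\to0$ and $S\to\infty$. Choose $k>\kappa$ and $\Lambda'$ with $2k^3/3<\Lambda'<\Lambda$, and set
$$W=\Lambda'/\ln S,\qquad h(t)=\xi(t)-Wt^2/2.$$
Then $h(S)\ge\eta WS^2$ for a fixed $\eta>0$.

We use the contact construction familiar from the Alexandrov maximum principle [13]. For each integer $1\le j\le\eta WS$, let $t_j$ minimize $h(t)-jt$ on $[0,S]$, and let $v_j=j+Wt_j$. The minimizers are nondecreasing in $j$, so $v_{j+1}-v_j\ge1$. Minimality means that
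$$\xi(t)\ge\xi(t_j)+v_j(t-t_j)+\tfrac12W(t-t_j)^2,\qquad0\le t\le S.\tag{19}$$

All the following limits are uniform in $j$. By Eq. (18), $h=o(1)$ on bounded intervals. Hence $t_j\to\infty$ and $h(t_j)-jt_j\to-\infty$. Equations (18) and (19) at $t=t_j-1$ give $v(t_j)\le v_j+o(1)$. If $S-t_j$ stayed bounded, Eq. (18) would then imply
$$0\le h(S)-jS\le h(t_j)-jt_j+o(1),$$
which is impossible. So $S-t_j\to\infty$, and the comparison at $t=t_j+1$ gives $v(t_j)=v_j+o(1)$.

### C. Emission of Airy packets

We probe each contact with a finite-norm superposition of accelerating Airy waves [14]. Fix a real $\beta\in C_c^\infty(-k^2/2,-\omega/2)$ with $\beta(-\omega)=1$. By Eqs. (11)–(13),
$$\phi(x,t)=e^{i(Wtx-W^2t^3/3)}\int\beta(E)e^{-iEt}R_E(x-Wt^2/2)\,dE,\qquad R_E(y)=\frac{\varphi_E(y)}{\varphi_E(0)},\tag{20}$$
solves the free Schrödinger equation.

For $Wy\ge-\omega/4$ we can write
$$R_E(y)=\exp\int_0^y\ell(Wy'-E)\,dy',\qquad \ell(e)=\alpha\frac{\operatorname{Ai}'}{\operatorname{Ai}}(\alpha e/W)=-\sqrt{2e}+O(W).$$
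The first two derivatives of $\ell$ are uniformly bounded at $e\ge\omega/4$. Thus $R_E(y)\to e^{-\sqrt{-2E}\,y}$ locally uniformly, and $|\partial_E^nR_E|\le Ce^{C\max(-y,0)}$ for $n\le2$. This bound also holds for $Wy<-\omega/4$, where it follows from the crude estimate $e^{C/W}(1+|y|)$. Two integrations by parts in $E$ give
$$|\phi(x,t)|\le\frac{C}{1+t^2}\exp\left[C\max(Wt^2/2-x,0)\right].\tag{21}$$
Two integrations by parts in the Fourier representation (13) likewise give
$$|\hat\phi(p,t)|\le\frac{Ce^{k^3/3W}}{1+p^2}.\tag{22}$$
Powers of $W$ are absorbed here because the support of $\beta$ is separated from $-k^2/2$.

Let $\phi_j$ be $\phi$ boosted by $v_j$ and translated to $(\xi(t_j),t_j)$. Equation (1) implies
$$\langle\phi_j,\psi\rangle\Big|_0^S=i\int_0^S\!\!\int\bar\phi_j\,g_\xi|\psi|^2\psi\,dx\,dt.\tag{23}$$
We evaluate the right-hand side in the frame in which $\phi_j=\phi$. There Eq. (19) reads $\xi(t)\ge Wt^2/2$, so Eq. (21) gives $|\phi|g_\xi\le C/(1+t^2)$. Since $\int|\psi|^3\le N\|\psi\|_\infty$, Eq. (2) bounds the contribution of $|t|>L$ by $C/L$.

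On $|t|\le L$, Eqs. (17) and (18) show that $\xi\to0$, and that $\psi\to e^{i\omega t}Q$ in $L^2$ up to a constant phase. By Eq. (2), the cubic term converges in $L^1$ of space and time. Letting $L\to\infty$ after this limit, we find that the modulus of Eq. (23) tends to
$$\left|\int dt\int dE\,\beta(E)e^{i(E+\omega)t}\int e^{-\sqrt{-2E}\,x}gQ^3dx\right|=2\pi\int e^{-\kappa x}gQ^3dx>0.$$

On the other hand, Eq. (22), the Cauchy–Schwarz inequality and the spacing of the $v_j$ give, at any time,
$$\sum_j|\langle\phi_j,\psi\rangle|^2\le Ce^{2k^3/3W}\int\sum_j\frac{|\hat\psi(p)|^2}{1+(p-v_j)^2}\,dp\le CNe^{2k^3/3W}.$$
Consequently $\lfloor\eta WS\rfloor\le CS^{2k^3/3\Lambda'}$. The exponent is smaller than 1, which is a contradiction. This proves Eq. (16).

### D. The bound on the transfer time

For small $\delta$, iterating Eq. (18) over unit intervals gives $\Xi\le C(1+T)^2$, hence $\ln T\ge\frac12\ln\Xi-C$. The transformation $\psi\to\bar\psi(\Xi-x,T-t)$, $\xi\to\Xi-\xi(T-t)$ preserves Eqs. (1) and (4) and the conditions on $\xi$ and $v$ at the ends. We may therefore assume $\xi(T/2)\ge\Xi/2$. Equation (16) with $S=T/2$ yields
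$$T^2\ge\frac4\Lambda\,\Xi\ln\frac T2\ge\left(\frac2\Lambda-o(1)\right)\Xi\ln\Xi.$$
Taking $\Lambda$ close to $2\kappa^3/3$ proves (A).

For the sinusoidal law, one may instead apply Eq. (16) with $S=\sigma T$ and a small fixed $\sigma$. This raises the threshold $3/\kappa^3$ in (A) to $3\pi^2/(8\kappa^3)$. That law is thus asymptotically slower than the optimum by a factor of at least $\pi/\sqrt8$.

## IV. TRANSFER AT THE SPEED LIMIT

### A. The law of motion and the soft start

In this section we fix $0<k_0<k<\kappa$ with $3/k_0^3<\gamma$. Let $\chi$ be a smooth nondecreasing function, equal to 0 at $\sigma\le0$ and to 1 at $\sigma\ge1$. The trap starts from rest, with
$$\ddot\xi=\begin{cases}W\chi(\lambda t),&0<t<t_1,\\-W,&t_1<t<T,\end{cases}\qquad W=\frac{4k_0^3}{3\ln\Xi},\qquad\lambda=W^{1/5}.\tag{24}$$
The times $t_1$ and $T$ are set by $\xi(T)=\Xi$ and $\dot\xi(T)=0$. Then $T=2\sqrt{\Xi/W}+O(1/\lambda)$, so $T^2\le\gamma\,\Xi\ln\Xi$ for large $\Xi$. Moreover,
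$$\ln T\le C/W,\qquad\sqrt T\,e^{-k^3/3W}=O(W^\infty),\tag{25}$$
where $O(W^\infty)$ means smaller than every power of $W$.

The soft start keeps the initial radiation small. To show this, we use a nonlinear adiabatic expansion, cf. Refs. [7]. Substituting $u=e^{i\theta}U(x,\sigma)$, with $\sigma=\lambda t$ and $\dot\theta=\Omega(\sigma)$, into Eq. (12) leaves the residual
$$\mathcal R=i\lambda U_\sigma-(p^2/2+\lambda^5\chi x+\Omega)U+F(U).$$
Suppose that $\mathcal R=\lambda^n\mathcal R_n+O(\lambda^{n+1})$ and $\|U\|^2=N+O(\lambda^n)$. This holds with $n=5$ for $(U,\Omega)=(Q,\omega)$. The correction $\lambda^n(U_n,\Omega_n)$ removes the leading residual if
$$L_+\operatorname{Re}U_n+\Omega_nQ+iL_-\operatorname{Im}U_n=\mathcal R_n.$$
The imaginary part is solvable, with $\operatorname{Im}U_n\perp Q$, because $\operatorname{Im}\langle U,\mathcal R\rangle=\frac\lambda2\partial_\sigma\|U\|^2=O(\lambda^{n+1})$. By the VK condition, $\Omega_n$ can be chosen to remove the order-$\lambda^n$ error in the norm.

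All corrections are Schwartz functions. They vanish at $\sigma\le0$, and are real and independent of $\sigma$ at $\sigma\ge1$. We continue until $\mathcal R=O(\lambda^{23})$. The values $U_*,\Omega_*$ at $\sigma\ge1$ obey, in every Schwartz seminorm,
$$U_*=Q+O(W),\qquad\Omega_*=\omega+O(W),\qquad(H+\Omega_*)U_*-gU_*^3=O(W^4).\tag{26}$$

For $t\le1/\lambda$ we have $\xi\le\lambda^3$ and $\dot\xi\le\lambda^4$. In the laboratory frame, the approximate solution is therefore $e^{i\omega t}[Q+O(\lambda^3)]$ in $H^1$. Write its error as $e^{i\omega t}r$. Then $r$ obeys the linearized equation with a source of $H^1$ norm $O(\lambda^3\|r\|_{H^1}+\|r\|_{H^1}^2+\lambda^{23})$. By Eq. (10), Duhamel's formula costs a factor $C\lambda^{-2}$, so a continuity argument gives $\|r\|_{H^1}\le C\lambda^{21}$. Also $\frac d{dt}\|xr\|\le C\|r\|_{H^1}+C\lambda^{23}$. Thus, at $t=1/\lambda$,
$$\|u-e^{i\theta}U_*\|_{H^1}+\|x(u-e^{i\theta}U_*)\|\le CW^4.\tag{27}$$

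### B. Stability conditions at constant acceleration

The energy alone cannot secure stability, because $H$ is unbounded below. We isolate its low-energy part by defining
$$D=\max(-H-k^2/2,0),\qquad A=H+\omega+2D=|H+k^2/2|+\omega-k^2/2,\qquad\|f\|_X=\|A^{1/2}f\|.$$
The operator $A$ is comparable to $1+|H|$. Uniformly in $W\le1$,
$$\|f\|_\infty\le C\|f\|_X\le C'(\|f\|_{H^1}+\|xf\|),\qquad
\|\rho(x-y)f'\|\le C\left(\|f\|_X+\sqrt{W|y|}\,\|f\|\right).\tag{28}$$
The first inequality follows from the expansion in $\varphi_E$, since $\int(1+|E|)^{-1}|E-Wx|^{-1/2}dE\le C$. The second, and the third at $y=0$, follow by interpolation from $\|Af\|\le C\|(1+p^2+x^2)f\|$ and $\|\rho f\|_{H^2}\le C\|Af\|$. A translation by $y$ shifts $H$ by $Wy$, which gives the third in general.

For small $W$, Eq. (9) extends to
$$\|r\|_X^2-\mathcal K(r)\ge c\|r\|_X^2.\tag{29}$$
Otherwise there would be $W_n\to0$ and $r_n$ with $\|r_n\|_X=1$ and $\liminf\mathcal K(r_n)\ge1$. By Eq. (28), a subsequence converges to some $r$ weakly in $L^2$ and locally uniformly, so $\mathcal K(r)\ge1$. The operators $H_n$ converge to $p^2/2$ in the strong resolvent sense, as they converge on the common core $C_c^\infty$. Hence $\min(A_n,M)^{1/2}$ converges strongly for each $M$. Weak lower semicontinuity, followed by $M\to\infty$, gives $\langle r,(p^2/2+\omega)r\rangle\le1$. This contradicts Eq. (9).

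Now let $(U,\Omega)$ be either $(U_*,\Omega_*)$ or $(Q,\omega)$, and set
$$\mathcal E(a)=\langle a,(H+\Omega)a\rangle-\tfrac12\int g|a|^4,\qquad\Delta=\|(H+\Omega)U-gU^3\|.$$
Write $a=e^{i\theta}(U+r)$ with $\theta=\arg\langle U,a\rangle$, so that $2\langle U,r\rangle=\|a\|^2-\|U\|^2-\|r\|^2$. We expand $\mathcal E$, using $\langle r,(H+\omega)r\rangle=\|r\|_X^2-2\|D^{1/2}r\|^2$. The terms $O(W\|r\|_X^2+\|r\|_X^3)$ are absorbed by Eq. (29). As long as $\|r\|_X$ is below a fixed small constant, this gives
$$c\|r\|_X^2\le\mathcal E(a)-\mathcal E(U)+C\left[\Delta^2+(\|a\|^2-\|U\|^2)^2+\|D^{1/2}a\|^2+\|D^{1/2}U\|^2\right].\tag{30}$$
The last term is $O(W^\infty)$. To see this, split $U$ smoothly into a part supported in $|x|\le k^2/6W$ and a tail supported in $|x|\ge k^2/12W$. Then apply Eq. (14) to the former and Eq. (28) to the latter.

The term $\|D^{1/2}a\|$ measures tunneling. Suppose that $ia_t=Ha-f$ with $|f|\le Cg$. Expand Duhamel's formula in $\varphi_E$, and use Eq. (14), Minkowski's inequality in $x$, and Plancherel's theorem in time. The result is
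$$\begin{aligned}\|D^{1/2}a(t)\|-\|D^{1/2}a(0)\|&\le Ce^{-k^3/3W}\int e^{-kx}\|f(x,\cdot)\|_{L^2(0,t)}\,dx\\&\le C\sqrt t\,e^{-k^3/3W}.\end{aligned}\tag{31}$$
By Eq. (25), this is $O(W^\infty)$ for $t\le T$.

On $[1/\lambda,t_1]$ we take $a=u$ and $U=U_*$. The norm and $\mathcal E$ are conserved there. By Eqs. (26), (27) and (31), the right-hand side of Eq. (30) is $O(W^8)$ for as long as $\|r\|_X$ stays small. By continuity,
$$\|u(t)-e^{i\theta(t)}U_*\|_X\le CW^4,\qquad1/\lambda\le t\le t_1.\tag{32}$$

### C. The returning radiation

The same argument cannot simply be repeated for braking. Radiation left behind catches up with the trap, and its energy in the new frame need not be small. We therefore subtract it as a free wave, in the spirit of Ref. [15].

Reset the time to zero at $t_1$, and remove a constant phase. Then $u(0)=U_*+r_0$ with $\|r_0\|_X\le CW^4$. Put
$$H_-=p^2/2-Wx,\qquad b=e^{-itH_-}r_0,\qquad a=u-b.$$
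By Eq. (11), $b$ equals $e^{2iWtx}(e^{-itH}r_0)(x-Wt^2)$, up to a time-dependent phase. Hence $\|b\|+\|b\|_\infty\le CW^4$. We claim that, on $I=[\tau,2\tau]$ with $\tau\ge1$,
$$\|\rho b\|_{L^2(I\times\mathbb R)}\le CW^3\tau^{-1/2},\qquad\|\rho b_x\|_{L^2(I\times\mathbb R)}\le CW^4\tau^{1/2}.\tag{33}$$

Set $q=W\tau$. For $q\le4$, the claim follows directly from Eq. (28), as does its analog on $[0,1]$ with $\tau=1$. For $q>4$, the spectral part of $r_0$ with $|H|>q^2/4$ has $L^2$ norm at most $CW^4/q$. Its contribution again obeys Eq. (33) by Eq. (28).

For the remaining part, consider $f(y,t)=e^{-itH}f_0$, where $f_0$ is a unit vector in the spectral subspace $|H|\le q^2/4$. Let $\rho_t=\rho(y+Wt^2)$, and let $M\le\tau$ be the supremum of $\int_I\|\rho_tf\|^2dt$ over such $f_0$. In this frame the trap moves at speed $2Wt$, faster than the waves around it, so their flux through it has essentially one sign. Precisely,
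$$\frac d{dt}\int\tanh(y+Wt^2)|f|^2dy=\int\rho_t^2\left(2Wt|f|^2+\operatorname{Im}\bar ff_y\right)dy\ge Wt\|\rho_tf\|^2-\frac{\|\rho_tf_y\|^2}{4Wt}.\tag{34}$$
Next, integrate by parts, using $-f_{yy}=2(H-Wy)f$, $(\rho^2)''\le4\rho^2$, and $W|x|\rho^2\le q\rho^2+Ce^{-\tau}$. This gives
$$\|\rho_tf_y\|^2\le(2W^2t^2+2q+2)\|\rho_tf\|^2+2\|\rho_tf\|\,\|\rho_tHf\|+Ce^{-\tau}.\tag{35}$$
The vector $Hf_0$ lies in the same subspace and has norm at most $q^2/4$, so the middle term has integral at most $q^2M/2$. Integrating Eq. (34) over $I$ and taking the supremum over $f_0$, we obtain
$$(q/2-1-q/8)M\le C.$$
Thus $M\le C/q$, and Eq. (35) gives $\int_I\|\rho_tf_y\|^2dt\le Cq$. These two bounds complete the proof of Eq. (33).

### D. Braking

Equations (15) and (28)–(31) hold for $H_-$ by reflection. Denote the corresponding norm by $X_-$, and take $(U,\Omega)=(Q,\omega)$. Then $\Delta=O(W)$ and $\mathcal E(U_*)-\mathcal E(Q)=O(W^2)$. The function $a$ obeys
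$$ia_t=H_-a-F(u),\qquad a(0)=U_*.$$
Consider an interval $[0,t]$ on which $\|a-e^{i\theta}Q\|_{X_-}$ remains small. There $a$, $u$ and $\|\rho a_x\|$ are bounded.

Apply $H_-$ to Duhamel's formula. The free term is bounded in $L^2$, and the source becomes $-\frac12\partial_x^2F(u)-WxF(u)$. Extend the source by zero outside $[0,t]$, take the Fourier transform in time, and move one spatial derivative onto the Green's function. Equation (15) and Plancherel's theorem give the local smoothing bound
$$\|\rho a_t\|_{L^2((0,t)\times\mathbb R)}\le C\sqrt t+C\int(1+|y|)\,\big\||F(u)|+|\partial_yF(u)|\big\|_{L^2(0,t)}\,dy\le C\sqrt{1+t}.\tag{36}$$
The last step uses $|\partial_xF(u)|\le C|g'|+Cg(|a_x|+|b_x|)$ and Eq. (33).

Put $Z=F(a+b)-F(a)$, so that $|Z|\le Cg|b|$. Direct differentiation gives
$$\frac d{dt}\mathcal E(a)=2\operatorname{Re}\langle Z,a_t\rangle,\qquad\left|\frac d{dt}\|a\|^2\right|\le2\int|Z||a|.$$
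By Eqs. (33) and (36), each dyadic time interval changes these quantities by at most $CW^3$. There are $O(1/W)$ such intervals by Eq. (25), so the total changes are $O(W^2)$. Equations (30) and (31) now yield $\|a-e^{i\theta}Q\|_{X_-}\le CW$. By continuity, this holds until the trap stops.

Combining the three stages, $u-e^{i\theta}Q=O(W)$ in $L^2$ and $L^\infty$ throughout the transfer. Since $W=O(1/\ln\Xi)$, statement (B) is proved.

## V. LOSS OF THE MODE ALONG PARABOLIC BORDERS

To prove (C), we must exclude transport in any form, including strongly deformed or oscillating states. We first show that no statistically stationary state can follow a uniformly accelerating trap.

Let $\mathcal B$ be the ball $\|u\|^2\le N$ with the weak topology, a compact metric space. Suppose that initial data converge in $\mathcal B$, and accelerations converge uniformly on a bounded time interval. Then the solutions of Eq. (12) converge in $\mathcal B$, uniformly in time, and strongly in $L^4_{\rm loc}$ of space and time. Indeed, in the inertial frame, Eq. (2) and local smoothing [16] bound them in $L_t^2H^{1/2}_{\rm loc}\cap L^6_{t,x}$. The equation supplies compactness in time, and uniqueness identifies the limit. In particular, the flow is continuous on $\mathcal B$, and so is the function $u(0)\mapsto\int_0^1\!\int|g'||u|^4dx\,dt$.

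We claim that, *for any constant acceleration $W\ne0$, the only invariant probability measure on $\mathcal B$ is concentrated at $u=0$.* By reflection, take $W>0$. Let $\nu$ be invariant, with expectation $\mathbb E$. Invariance and Eq. (2) give $\mathbb E\|F(u)/g\|^2<\infty$.

The flow induces a strongly continuous unitary group on $L^2(\nu)$. By the spectral theorem, it is equivalent to multiplication by $e^{-iE(\iota)t}$ on an $L^2$ space with variable $\iota$. Let $w_\iota(x)$ and $F_\iota(x)$ be the images of $u(x)$ and $F(u)(x)$. For almost every $\iota$, the weak form of Eq. (12) becomes
$$(H-E(\iota))w_\iota=F_\iota,\qquad w_\iota\in L^2,\quad F_\iota/g\in L^2.\tag{37}$$
No nonzero solution of the homogeneous Airy equation is square integrable at $-\infty$, and only Ai is so at $+\infty$. The source carries a Gaussian factor. Variation of constants therefore shows that $w_\iota$ and $w_\iota'$ decay faster than any exponential at both ends.

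We now use a convex exponential weight, as in the Froese–Herbst method [17]. For a constant $M>0$, define
$$\Phi'=M(\tanh x-1)-1,\qquad m(x)=-\int_x^\infty e^{2\Phi}dx',\qquad f_\iota=e^\Phi w_\iota.$$
Then $m'/(4M+2)\le-m\le m'/2$. Pairing Eq. (37) with $2mw_\iota'+m'w_\iota$ gives
$$\begin{aligned}\operatorname{Re}\langle F_\iota,2mw_\iota'+m'w_\iota\rangle&=\int\left[m'|w_\iota'|^2-\left(\tfrac14m'''+Wm\right)|w_\iota|^2\right]dx\\&\ge\|f_\iota'\|^2+\frac M2\|\rho f_\iota\|^2+\frac{W}{4M+2}\|f_\iota\|^2.\end{aligned}\tag{38}$$
This first implies $\|f_\iota\|_{H^1}\le C\|F_\iota/g\|$, uniformly in $\iota$. We may thus integrate Eq. (38) over $\iota$ and return to the measure $\nu$. With $f=e^\Phi u$, the left-hand side becomes
$$\tfrac12\mathbb E\int(gm'-g'm)|u|^4dx\le CN\,\mathbb E\|\rho f\|_\infty^2\le\mathbb E\left(\|f'\|^2+C_1\|\rho f\|^2\right),$$
where $C_1$ does not depend on $M$. Choosing $M=2C_1$ gives $\mathbb E\|f\|^2=0$, as claimed.

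We return to the motion in (C), and set
$$J=\frac1T\int_0^T\!\!\int|g'||u|^4dx\,dt.$$
This quantity is bounded by Eq. (2). The laboratory energy $\frac12\|\psi_x\|^2-\frac12\int g_\xi|\psi|^4$ has derivative $\frac12\dot\xi\int g'|u|^4$, and $|\dot\xi|\le C\Xi/T$. Together with $\|\psi\|_4^4\le C\|\psi_x\|$, this gives $\|\psi_x\|^2\le C(1+\Xi J)$. Since $\frac d{dt}\|x\psi\|\le\|\psi_x\|$,
$$\frac{\|x\psi(T)\|}{\Xi}\le o(1)+C\frac T{\sqrt\Xi}\sqrt J.\tag{39}$$

This proves (C) along sequences with $T^2/\Xi\to0$. Otherwise, pass to a subsequence with $\Xi/T^2\to W_0\in(0,\infty)$. Distribute the pair $(t/T,u(t))$ over $[0,1]\times\mathcal B$ by choosing $t$ uniformly in $[0,T]$. Any weak limit of these measures has the form $d\sigma\,\nu_\sigma$. A fixed time shift changes the averages by $o(1)$. By the continuity established above, $\nu_\sigma$ is therefore invariant under the flow with acceleration $W_0s''(\sigma)$, for almost every $\sigma$. So almost every $\nu_\sigma$ is concentrated at zero, and $J\to0$. Equation (39) completes the proof of (C).

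## VI. CONCLUSION

We have shown that the shortest time for intact transfer by a Gaussian nonlinear trap is $\sqrt{3\Xi\ln\Xi/\kappa^3}$ to leading order. The limit holds for all continuous laws of motion, and is attained by a soft start followed by uniform acceleration and braking. Along any parabola $T\propto\sqrt\Xi$, the sinusoidal law eventually delivers a vanishing share of the norm. These results are asymptotic at fixed $\epsilon$ and $\kappa$, and do not conflict with the fit of Ref. [3] over its finite range of distances.

Two questions remain open. The sharp bound (A) requires the mode to stay close to its shape during the whole transfer, and we have not determined the optimal time when only the final state is prescribed. We have also not shown that the sinusoidal law attains its own lower bound, with constant $3\pi^2/(8\kappa^3)$.
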